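\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Main Theorem A}
\newtheorem*{thmB}{Main Theorem B}
\newtheorem*{thmC}{Main Theorem C}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\cx}{cx}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\DS}{DS}
\newcommand{\G}{\mathbf G}
\newcommand{\Gev}{\mathbf G_{\mathrm{ev}}}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\kk}{\mathfrak k}
\newcommand{\uu}{\mathfrak u}
\newcommand{\ttt}{\mathfrak t}
\newcommand{\V}{\mathcal V}
\newcommand{\K}{\mathcal K}
\newcommand{\C}{\mathbb C}
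\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Complexity of simple modules]{Complexity of simple modules for general linear supergroups in large characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the complexity of every simple $\mathbf{GL}(m|n)$-supermodule, typical or not, over the first Frobenius kernel, provided that the characteristic exceeds a bound depending only on $m$ and $n$.
Under the same hypothesis, we prove that a Duflo--Serganova functor is nonzero on a simple supermodule exactly when its rank is at most the degree of atypicality.
The proofs reduce modulo $p$ certain cycles in simple highest weight modules over $\C$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The complexity of a module is the polynomial rate of growth of its minimal projective resolution.
It is zero for projective modules, and over a Frobenius kernel it is the dimension of the support variety.
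We compute this invariant for the simple modules of the general linear supergroup.

For a reductive group with root system $\Phi$, Nakano, Parshall and Vella proved Jantzen's conjecture on the support varieties of induced modules in good characteristic \cite{NPV}.
Drupieski, Nakano and Parshall then treated simple modules, assuming that $p$ is at least the Coxeter number and that Lusztig's character formula holds \cite{DNP}.
In both cases the complexity is $|\Phi|-|\Phi_\lambda|$, where $\Phi_\lambda$ consists of the roots for which $\lambda$ is singular modulo $p$.

For $\mathfrak{gl}(m|n)$ over $\C$, the corresponding invariants are governed by atypicality.
Duflo and Serganova determined the associated varieties of finite-dimensional simple modules \cite{DS}; see also \cite{Ser,GHSS}.
Boe, Kujawa and Nakano computed their complexity \cite{BKN}.

Both phenomena occur for supergroups in positive characteristic.
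Drupieski proved finite generation of cohomology \cite{Dru}, and Drupieski and Kujawa identified supports with rank varieties for infinitesimal unipotent supergroups \cite{DK}.
For a class of supergroups containing $\mathbf{GL}(m|n)$, Shibata reduced typical representations to the even subgroup and described the simple modules that are projective over Frobenius kernels \cite{Shi}.
To our knowledge, the complexity of a general atypical simple module had not been determined.

Let $\G=\mathbf{GL}(m|n)$ over an algebraically closed field $\Bbbk$ of characteristic $p>2$.
Write $\G_1$ for its first Frobenius kernel and $L(\lambda)$ for the simple supermodule of dominant highest weight $\lambda$.
Let $\Delta_{\bar0}$ and $\Delta_{\bar1}$ be the sets of even and odd roots, and put
\[
\Delta_{\epsilon,\lambda}:=\{\alpha\in\Delta_\epsilon\mid(\lambda+\rho,\alpha)\equiv0\pmod p\}.
\]

\begin{thmA}[Theorems \ref{thm:upper} and \ref{thm:lower}]
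There is a number $p_0=p_0(m,n)$ such that, for $p>p_0$ and every dominant weight $\lambda$,
\[
\cx_{\G_1}L(\lambda)=|\Delta_{\bar0}|-|\Delta_{\bar0,\lambda}|+|\Delta_{\bar1,\lambda}|.
\]
The inequality $\le$ holds for every odd $p$.
\end{thmA}

The right side vanishes exactly when $\lambda$ is typical and is a Steinberg weight modulo $p$ for the even subgroup.
Thus, for $\G_1$ and $p>p_0$, the description of simple projective modules in \cite[Main Theorem C]{Shi} is the case of complexity zero.

An odd element $x$ of $\g=\operatorname{Lie}\G$ is \emph{homological} if $x^2$ is semisimple.
The Duflo--Serganova functor $\DS_x$ sends $M$ to the homology of $x$ on the kernel of $x^2$.
It sends the natural module to a superspace of dimension $(m-k|n-k)$, and $k=\rk x$ is the \emph{rank} of $x$.
The \emph{atypicality} $r(\lambda)$ is the largest number of linearly independent, mutually orthogonal roots in $\Delta_{\bar1,\lambda}$.

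\begin{thmB}[Theorem \ref{thm:lower}]
For $p>p_0$, every dominant $\lambda$ and every homological $x$,
\[
\DS_xL(\lambda)\ne0\quad\Longleftrightarrow\quad\rk x\le r(\lambda).
\]
\end{thmB}

We use no modular character formula.
Instead, we show that nonvanishing can be certified by finitely many vectors in a simple highest weight module over $\C$, and we reduce these vectors modulo $p$.
The complex modules needed here are usually infinite-dimensional, singular and nonintegral.
The main input about them is the following result.

\begin{thmC}[Theorem \ref{thm:pure}]
Let $L$ be a simple highest weight module for $\mathfrak{gl}(m|n)$ over $\C$, and let $x$ be an odd root vector.
Then $\DS_xL$ is semisimple, and all its simple summands have the same sign as $L$ in the sense of Section~\ref{ss:sign}.
\end{thmC}

For finite-dimensional $L$, this semisimplicity is due to Heidersdorf and Weissauer \cite{HW}.
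Duflo--Serganova functors on category $\mathcal O$ were studied by Coulembier and Serganova \cite{CS}.
Our proof combines the solution of Brundan's conjecture \cite{CLW,BLW} with a parity argument of the kind introduced by Cline, Parshall and Scott \cite{CPS}.
To detect the even directions of a support, we use Kostant's Laplacian \cite{Kos} and the description of supports by hypersurfaces that goes back to Avramov and Buchweitz \cite{AB}.

The number $p_0$ comes from a compactness argument, and we obtain no explicit value for it.
We do not prove the lower bound for small $p$, and we do not treat higher Frobenius kernels.

\subsection*{Organization of the paper}
Section~\ref{s:prelim} fixes notation and recalls rank varieties.
Section~\ref{s:upper} proves the upper bound.
Section~\ref{s:zero} treats simple highest weight modules over $\C$.
In Section~\ref{s:cycles}, we construct the required cycles and reduce them modulo $p$.
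Section~\ref{s:lower} completes the proofs of Main Theorems A and B.

\section{Weights and rank varieties}\label{s:prelim}
Homomorphisms of supermodules are even unless stated otherwise.
In the first two subsections, the ground field is $\Bbbk$ or $\C$.

\subsection{Entries of a weight}
Let $E_{ij}$ be the matrix units of $\g$, let $\h$ be the diagonal subalgebra, and let $V$ be the natural module.
An index $i$ is \emph{even} if $i\le m$ and \emph{odd} otherwise; put $s_i=1$ or $s_i=-1$ accordingly.
We have the usual grading $\g=\g_{-1}\oplus\g_{\bar0}\oplus\g_1$.
We call it, and the induced gradings on $U(\g)$ and on modules, the grading by \emph{level}.
Only finitely many levels occur in $U(\g)$ and in any highest weight module.

The rule $\tau(E_{ij})=E_{ji}$ defines an anti-involution of the associative algebra $U(\g)$.
A simple highest weight module carries a nondegenerate symmetric form satisfying $(zv,v')=(v,\tau(z)v')$.

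A \emph{shuffle} is a total order $\prec$ on the indices which restricts to the usual order on the even indices and on the odd indices.
It determines a Borel subalgebra $\h\oplus\n$.
We use the usual order unless another shuffle is specified.
The \emph{entries} of $\nu\in\h^*$ are the field elements
\[
\nu_i:=s_i\,\nu(E_{ii})-\sum_{j\prec i}s_j+\frac{1-s_i}2 .
\]
Then $\nu_i-\nu_j=(\nu+\rho,\epsilon_i-\epsilon_j)$.

A \emph{pair} consists of an even index $i$ and an odd index $j$.
We attach to it $e=E_{ij}$, $f=E_{ji}$, $h=[e,f]$ and the root $\beta=\epsilon_i-\epsilon_j$.
Suppose that $i$ and $j$ are adjacent for $\prec$.
The following facts are immediate from the formula and the usual rule for odd reflections.
\begin{itemize}
\item[(E1)] We have $\nu_i=\nu_j$ if and only if $\nu(h)=0$.
Deleting $i$ and $j$ does not change the other entries.
\item[(E2)] Let $L$ be simple of highest weight $\nu$, and interchange $i$ and $j$ in the shuffle.
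If $\nu_i\ne\nu_j$, the new highest weight has the same entry at each index, and the highest weight vector changes parity.
If $\nu_i=\nu_j$, the highest weight vector is unchanged, and these two entries remain equal.
\end{itemize}
For $t$ in the ground field, put
\[
w_\lambda(t):=\#\{i\text{ even}\mid\lambda_i=t\}-\#\{j\text{ odd}\mid\lambda_j=t\}.
\]
Then $r(\lambda)=m-\sum_t\max(w_\lambda(t),0)$.
Counting ordered pairs of equal entries gives
\begin{equation}\label{eq:d}
|\Delta_{\bar0}|-|\Delta_{\bar0,\lambda}|+|\Delta_{\bar1,\lambda}|=m^2+n^2-\sum_tw_\lambda(t)^2=:d(\lambda).
\end{equation}

\subsection{Duflo--Serganova functors}
Write $H(M,x)$ for the homology of a square-zero operator $x$ on $M$.
Let $x$ be homological of rank $k$, and fix any $k$ disjoint pairs.
Decomposing $V$ under $x$ shows that $x$ is $\Gev$-conjugate to an element $\sum_{l\le k}(\xi_le_l+\eta_lf_l)$ supported on these pairs.
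The functor $\DS_x$ is symmetric monoidal, and $\DS_x\g$ is the algebra $\mathfrak{gl}(m-k|n-k)$ on the remaining indices.

\begin{lemma}\label{lem:core}
Let $L$ be a highest weight module of highest weight $\lambda$.
Over $\Bbbk$, assume that $L$ is a $\G$-module and $x$ is homological; over $\C$, let $x$ be an odd root vector.
If $\mu$ is the highest weight of a simple subquotient of $L$ or of $\DS_xL$, then $w_\mu=w_\lambda$, and the Casimir eigenvalues for $\mu$ and $\lambda$ agree.
\end{lemma}
\begin{proof}
Let $X$ be the operator $\sum s_jE_{ij}\otimes E_{ji}$ on $L\otimes V$.
The partial supertraces of its powers are the Gelfand invariants, which include the Casimir element.
Their eigenvalues on $L$ are given by the Perelomov--Popov formula
\[
1+\operatorname{str}_V(z-X)^{-1}=\prod_{i\text{ even}}\frac{z-\lambda_i+1}{z-\lambda_i}\prod_{j\text{ odd}}\frac{z-\lambda_j}{z-\lambda_j+1},
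\]
an identity over $\mathbb Z$; compare \cite{Kuj1}.
Being symmetric monoidal, $\DS_x$ preserves the left side.
The order of the right side at $z=t$ is $w_\lambda(t+1)-w_\lambda(t)$.
These orders and the sum $\sum_tw_\lambda(t)=m-n$ determine $w_\lambda$.
\end{proof}

\subsection{Rank varieties}
We now work over $\Bbbk$.
By finite generation \cite{Dru}, the complexity $\cx M$ of a finite-dimensional $\G_1$-module equals the rate of growth of $\Ext^*_{\G_1}(M,M)$ and the dimension of its cohomological support.
Put
\[
\V:=\{(\alpha,x)\in\g_{\bar0}\times\g_{\bar1}\mid[\alpha,x]=0,\ \alpha^p+x^2=0\}.
\]
Its points are the Hopf superalgebra maps from $\mathbb P=\Bbbk[u,v]/(u^p+v^2)$ to the restricted enveloping algebra $u(\g)$.
Following \cite{DK}, let $\V(M)$ be the set of points at which $M$ has infinite projective dimension over $\mathbb P$.
The ring $\mathbb P$ is regular away from the origin.
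The periodic part of the resolution of its residue field therefore shows that $(\alpha,x)\in\V(M)$ if and only if
\begin{equation}\label{eq:D}
\begin{pmatrix}x&\alpha\\ \alpha^{p-1}&-x\end{pmatrix}
\quad\text{has nonzero homology on }M\oplus M.
\end{equation}
Thus $\V(M)$ is closed and stable under $(\alpha,x)\mapsto(t^2\alpha,t^px)$.
It is $\Gev$-stable when $M$ is a $\G$-module.

Let $\mathbf U_1^{\pm}$ be the first Frobenius kernels of the unipotent radicals of the standard Borel subsupergroup and its opposite.
We use two results of \cite{DK}.
First, $\dim(\V(M)\cap\n)$ is the complexity of $M$ over the unipotent supergroup $\mathbf U_1^+$, hence the rate of growth of $H^*(\mathbf U_1^+,M)$.
Second, for an even class $\theta$ of positive even degree in $H^*(\G_1,\Bbbk)$, there is a homogeneous regular function $\psi(\theta)$ on $\V$ which vanishes exactly where the restriction of $\theta$ to $\mathbb P$ is zero.

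\begin{lemma}\label{lem:rank}
For every finite-dimensional $\G_1$-module $M$, we have $\dim\V(M)\le\cx M$.
\end{lemma}
\begin{proof}
We first show that $\V(u(\g))=\{0\}$.
Let $(\alpha,x_++x_-)$ be a point of this set, with $x_\pm\in\g_{\pm1}$.
Scale it by $t$, and conjugate by the central element of $\Gev$ that multiplies $x_\pm$ by $t^{\mp p}$.
As $t\to0$, we obtain the point $(0,x_+)$.
If $x_+\ne0$, then $u(\g)$ is free over $\Bbbk[x_+]/(x_+^2)$, contradicting \eqref{eq:D}.
So $x_+=0$, and similarly $x_-=0$.
Freeness over $\Bbbk[\alpha]/(\alpha^p)$ then excludes $\alpha\ne0$.

Put $c=\cx M$.
Choose classes $\theta_1,\dots,\theta_c$ such that $M\otimes\bigotimes_i\operatorname{cone}(\theta_i)$ is a perfect complex over $u(\g)$.
At a common zero of the $\psi(\theta_i)$, this complex restricts to a direct sum of shifts of $M$.
Hence the only possible common zero in $\V(M)$ is the origin, and $\dim\V(M)\le c$.
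\end{proof}

\section{The upper bound}\label{s:upper}
In this section $p$ is any odd prime, $L=L(\lambda)$ and $w=w_\lambda$.

\begin{lemma}\label{lem:half}
We have $\cx L\le2\dim(\V(L)\cap\n)$.
\end{lemma}
\begin{proof}
Let $T$ be the diagonal torus, and take a projective resolution of $L$ over $\G_1T$.
Each term has a functorial filtration by direct sums of baby Verma modules $Z(\mu)$, ordered by weight.
The layer at $\mu$ is the tensor product of $Z(\mu)$ with a complex computing $H_*(\mathbf U_1^-,L)_\mu$.
Moreover, $\Ext^j_{\G_1T}(Z(\mu),N)=H^j(\mathbf U_1^+,N)_\mu$ if maps of both parities are counted.
To bound $\Ext^l$, we may truncate the resolution after degree $l+1$, so the filtration is finite.
Take $N=L\otimes p\nu$ and sum over all weights $\nu$.
This gives
\[
\dim\Ext^l_{\G_1}(L,L)\le\sum_{i+j=l}\dim H_i(\mathbf U_1^-,L)\,\dim H^j(\mathbf U_1^+,L).
\]
The contravariant form identifies the dual of $H_i(\mathbf U_1^-,L)$ with $H^i(\mathbf U_1^+,L)$.
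The lemma follows from the first result of \cite{DK} quoted above.
\end{proof}

A point $(a,x)\in\V\cap\n$ has $x\in\g_1$ and $a^p=0$.
The element $a$ induces a nilpotent element $\bar a$ in the even part of $\g'=\DS_x\g$.

\begin{lemma}\label{lem:cent}
If $(a,x)\in\V(L)\cap\n$, then the centralizer of $\bar a$ in $\g'_{\bar0}$ has dimension at least $\sum_tw(t)^2$.
\end{lemma}
\begin{proof}
Suppose otherwise.
Let $\mu$ be a dominant weight for $\g'$ with $w_\mu=w$, and let $S_0$ be the simple module of highest weight $\mu$ for the even group.
Write $c(t)$ and $c'(t)$ for the multiplicities of $t$ among the even and odd entries of $\mu$.
By \cite{NPV}, the support variety of $S_0$ has dimension at most
\[
\dim\g'_{\bar0}-\sum_t\bigl(c(t)^2+c'(t)^2\bigr)\le\dim\g'_{\bar0}-\sum_tw(t)^2.
\]
This variety is stable under conjugation, so it does not contain $\bar a$.
Thus $S_0$ is free over $A=\Bbbk[z]/(z^p)$, with $z$ acting as $\bar a$.
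The same is then true of every level of the Kac module $\bigwedge(\g'_{-1})\otimes S_0$.

The kernel of the map from this Kac module to its simple quotient $S$ has composition factors with highest weights of smaller level, and with the same function $w$.
By induction on the distance between a given level and the level of the highest weight, every level of $S$ is free over $A$.
Lemma~\ref{lem:core} now shows that $\DS_xL$ is free over $A$.

Since $x$ raises the level by one, \eqref{eq:D} is the total complex of a double complex with finitely many rows.
Taking first the homology of $x$, we see that it is exact.
This contradicts $(a,x)\in\V(L)$.
\end{proof}

\begin{theorem}\label{thm:upper}
For every odd $p$ and every dominant $\lambda$, we have $\cx L(\lambda)\le d(\lambda)$.
\end{theorem}
\begin{proof}
For a partition $\kappa$, write $|\kappa|+2\mathsf n(\kappa)$ for the dimension of the centralizer of a nilpotent matrix of type $\kappa$.
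Stratify $\V(L)\cap\n$ by the rank $k$ of $x:V_{\bar1}\to V_{\bar0}$ and by the Jordan types $\gamma,\gamma',\kappa,\kappa',\kappa''$ of $a$ on
\[
V_{\bar0},\qquad V_{\bar1},\qquad\operatorname{Im}x,\qquad\operatorname{Coker}x,\qquad\operatorname{Ker}x .
\]
A nilpotent orbit meets the strictly upper triangular matrices in half its dimension \cite{Jan}.
So the choices of $a$ have dimension $\binom m2-\mathsf n(\gamma)+\binom n2-\mathsf n(\gamma')$.
By the degree bound for Hall polynomials \cite[II.4]{Mac}, the choices of $\operatorname{Im}x$ and $\operatorname{Ker}x$ have dimensions at most
\[
\mathsf n(\gamma)-\mathsf n(\kappa)-\mathsf n(\kappa')\quad\text{and}\quad\mathsf n(\gamma')-\mathsf n(\kappa)-\mathsf n(\kappa'').
\]
The remaining choice of an isomorphism $V_{\bar1}/\operatorname{Ker}x\to\operatorname{Im}x$ commuting with $a$ has dimension $k+2\mathsf n(\kappa)$.
The stratum thus has dimension at most
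\[
\binom m2+\binom n2+k-\mathsf n(\kappa')-\mathsf n(\kappa'').
\]
Lemma~\ref{lem:cent} gives $m+n-2k+2\mathsf n(\kappa')+2\mathsf n(\kappa'')\ge\sum_tw(t)^2$.
The displayed number is therefore at most $d(\lambda)/2$, and Lemma~\ref{lem:half} applies.
\end{proof}

\section{Simple highest weight modules over the complex numbers}\label{s:zero}
In this section the ground field is $\C$.
We allow arbitrary highest weights in category $\mathcal O$.

\subsection{Signs}\label{ss:sign}
Order $\C$ lexicographically by real and imaginary parts.
For a shuffle $\prec$, put
\[
\inv\nu:=\#\{(i,j)\mid i\prec j,\ \nu_i>\nu_j\}.
\]
Two adjacent equal entries contribute an even number to $\inv\nu$.
The \emph{sign} of a simple module with highest weight vector $v$ of weight $\nu$ is $\inv\nu+|v|\in\mathbb Z/2$.
By (E2), it is independent of the shuffle.
A module is \emph{pure of sign $\sigma$} if it is a direct sum of simple modules of sign $\sigma$.

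We need Kazhdan--Lusztig parity vanishing in the following form.

\begin{proposition}\label{prop:KL}
Let $L$ be simple of sign $\sigma$, and fix any shuffle.
If $H^i(\n,L)_\nu$ contains a nonzero class of parity $j$, then $i+j+\inv\nu\equiv\sigma\pmod2$.
\end{proposition}
\begin{proof}
The group in question is $\Ext^i_{\mathcal O}(M(\nu),L)$, where $M(\nu)$ is the Verma module.
Suppose first that the entries are integers.
By \cite{BLW}, this group can be computed in the highest weight subquotient of $\mathcal O$ attached to a large finite interval $J\subset\mathbb Z$.
That subquotient is equivalent to a sum of blocks of a parabolic category $\mathcal O$ for an ordinary general linear Lie algebra.
The sequence corresponding to $\nu$ is obtained by keeping each even entry and replacing each odd entry $\nu_j$ by the list $J\setminus\{\nu_j\}$.
In the ordinary category, $\Ext^i$ from a standard to a simple module vanishes unless $i$ is congruent to the difference of the numbers of strict inversions \cite{Soe}.

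Count the inversions between each two positions of $\nu$.
Up to a constant, the total is congruent to
\[
\inv\nu+n\sum_{i\text{ even}}\nu_i+(n-1)\sum_{j\text{ odd}}\nu_j .
\]
The difference of the two sums is constant on a block, and the second sum records the parity of a weight vector.
This proves the integral case.

The reduction of Cheng, Mazorchuk and Wang \cite{CMW} gives the general case.
It interchanges adjacent entries with nonintegral difference, by odd reflections and twisting functors, and then passes to a Levi subalgebra on which the weight is integral.
Each step is an equivalence of blocks preserving Verma and simple modules.
Each changes $\inv\nu$, and the parity of the highest weight vector, by a constant on the block.
\end{proof}

Of two simple modules in $\mathcal O$, one has a highest weight which is not greater than that of the other.
Proposition~\ref{prop:KL} and duality therefore show that $\Ext^1_{\mathcal O}$ vanishes between simple modules of the same sign.

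\subsection{One pair}
Fix a pair, with elements $e,f,h$ and root $\beta$.
Let $\g'$ be the general linear superalgebra on the other indices.
Write $L^h$ for the kernel of $h$ on $L$.
Since $h=[e,f]$, we have $H(L,e)=H(L^h,e)$.

\begin{theorem}\label{thm:pure}
Let $L$ be a simple highest weight module of sign $\sigma$.
\begin{enumerate}
\item[(i)] The $\g'$-modules $H(L,e)$ and $H(L,f)$ are pure of sign $\sigma$.
\item[(ii)] There is an isomorphism of $\g'$-modules $H(L,e)\cong H(L^h,e+f)$.
It sends the class of an $e$-cycle $y$ of weight $\nu$ to the class of $y+y'$, where $y'$ has weights in $\nu-\mathbb Z_{>0}\beta$.
\item[(iii)] For the form induced from $L$, the module $H(L^h,e+f)$ is an orthogonal direct sum of nondegenerate simple submodules.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Choose a shuffle for which $\beta$ is a simple root.
Write $\n=\C e\oplus\mathfrak r$, where $\mathfrak r$ is the sum of the other positive root spaces, and put $\n'=\n\cap\g'$.
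Choose a real diagonal matrix which vanishes on $\beta$ and is positive on the other simple roots.
It defines a height function on the weights of $\g'$ in $L^h$.
Heights are bounded above, and the space of each height is finite-dimensional.

Grade $L^h$ in the direction of $\beta$, and shift the parity of its terms alternately.
Then $Y=(L^h,e)$ is a complex of weight modules for $\g'$.
Its \emph{total parity}, the sum of degree and parity, is the original parity of $L$.

As a module over $\C[e]/(e^2)$, the space $\mathfrak r$ is the sum of the trivial module $\n'$ and a free module.
In characteristic zero, the same holds for each of its super exterior powers.
Restriction of cochains
\[
C^*(\mathfrak r,L)\longrightarrow C^*(\n',L)
\]
is therefore a quasi-isomorphism for $e$.
Both sides are finite-dimensional on each line of weights $\nu+\mathbb Z\beta$, so it is also a quasi-isomorphism for the total differential.
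Now $C^*(\n,L)=C^*(\mathfrak r,L)\otimes\C[\xi]$, where $\xi$ is dual to $e$ and has even total parity.
If $\nu(h)=0$ and $\nu'$ is the restriction of $\nu$ to $\g'$, we obtain
\[
H^*(\n',Y)_{\nu'}\cong H^*(\n,L)_{\nu-N\beta}\qquad(N\gg0),
\]
compatibly with total parity.
By (E1), $\inv(\nu-N\beta)\equiv\inv\nu'$.

Work in the derived category of weight modules for $\g'$.
Give a shifted Verma module $\Pi^jM(\nu')[i]$ the sign $i+j+\inv\nu'$.
By Proposition~\ref{prop:KL}, we have shown:
\begin{equation}\label{eq:even}
\text{there is no nonzero map to $Y$ from a shifted Verma module of sign $\sigma+1$.}
\end{equation}
The contravariant dual of $Y$ is $(L^h,f)$.
It also satisfies \eqref{eq:even}, by the same argument after the odd reflection in $\beta$.

Let $y$ be a homogeneous class in $H(Y)$ of maximal height, and let $\mu$ be its weight.
It defines a map $\Pi^jM(\mu)[i]\to Y$, whose source has sign $\sigma$.
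We claim that this map extends to $S=\Pi^jL(\mu)[i]$.
Indeed, $S$ is the homotopy colimit of a sequence which starts with $\Pi^jM(\mu)[i]$ and attaches shifted Verma modules in order of decreasing height.
The modules attached at $\nu'$ are indexed by the $\nu'$-weight space of the homology of $S$ for the opposite nilradical.
They have sign $\sigma$, by Proposition~\ref{prop:KL} and duality.
Every obstruction to extending the map vanishes by \eqref{eq:even}, which proves the claim.

Applying the claim to the dual of $Y$ gives a map $Y\to S$ which is nonzero on $y$.
The composite $S\to Y\to S$ is invertible, so $S$ is a direct summand of $Y$.
Repeat the argument with a complement.
Each height is exhausted after finitely many steps, so $H(Y)$ is pure of sign $\sigma$.
The same holds for its dual $H(L,f)$.

(ii) Filter $L^h$ in the direction of $\beta$.
We obtain a spectral sequence from $H(L,e)$ to $H(L^h,e+f)$, finite in each weight of $\g'$.
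Its differentials are odd $\g'$-homomorphisms, so they vanish by purity.
Every finitely generated submodule of the limit lies in $\mathcal O$ and has composition factors of one sign.
Hence the limit is semisimple, and its filtration splits.

(iii) The operator $e+f$ is self-adjoint on the finite-dimensional weight spaces for $\g'$ in $L^h$.
So the induced form is nondegenerate.
Diagonalize it on the highest weight vectors of each isotypic component.
\end{proof}

\subsection{Several pairs}\label{ss:several}
We use the homological perturbation lemma \cite{Cra}.
Let $(\iota,\pi,\eta)$ be a contraction of a complex $(C,\delta)$ onto $(C',\delta')$, with homotopy $\eta$.
Suppose that $(\delta+\theta)^2=0$ and that $\eta\theta$ is locally nilpotent.
Then $(C,\delta+\theta)$ contracts onto $(C',\delta'+\pi\theta\iota_\theta)$, with inclusion $\iota_\theta=\sum_{l\ge0}(-\eta\theta)^l\iota$.
The new projection and homotopy are given by similar series.

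Let $L$ be simple of highest weight $\lambda$, and put $r=r(\lambda)$.
Choose pairs $(i_1,j_1),\dots,(i_r,j_r)$ as follows.
Among the indices not yet used, let $i_k$ be the largest even index whose entry equals an odd entry.
Let $j_k$ be the smallest odd index with that entry.
Then $i_1>\dots>i_r$.
Write $e_k,f_k,h_k,\beta_k$ for the elements and roots attached to these pairs, and put
\[
e=\sum_ke_k,\qquad f=\sum_kf_k,\qquad\ttt=\operatorname{span}(h_1,\dots,h_r).
\]
Let $\g'$ now be the algebra on the indices outside all these pairs.
Put $\kk=\g'_{\bar0}$, and let $\h'\oplus\uu$ be its standard Borel subalgebra.

Let $E'$ be a product of all the positive odd matrix units of $\g'$, and put $\Theta=E'\tau(E')$.
This element is fixed by $\tau$ and invariant under the even group of $\g'$.
It acts on a highest weight vector for $\g'$ by a nonzero scalar exactly when the weight is typical; see \cite[Theorem 3.6 and Lemma 3.7]{Shi}.
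If $\Theta$ acts locally finitely on $M$, let $M^+$ be the sum of its generalized eigenspaces with nonzero eigenvalue.
This is a natural direct summand of $M$ as a $\kk$-module.
It is killed by $\g'_1$, since it lies in the image of $E'$.
Put
\[
Y:=(L^{\ttt})^+,\qquad m_k:=-2^{r-k},\qquad x_\eps:=\sum_k\eps^{m_k}(e_k+f_k),
\]
where $L^{\ttt}$ is the kernel of $\ttt$ and $\eps$ is an indeterminate.

\begin{proposition}\label{prop:several}
There is a weight $\lambda'$ of $\g'$, with $w_{\lambda'}=w_\lambda$ and the same Casimir eigenvalue as $\lambda$, which has the following properties.
\begin{enumerate}
\item[(i)] Both $H(Y,e)$ and $H(Y,f)$ vanish in all weights $\lambda'+\gamma$, where $\gamma$ is a nonempty sum of roots of $\uu$.
In weight $\lambda'$, each is concentrated in one parity.
\item[(ii)] The contravariant form is nonzero on $H(Y_{\lambda'}\otimes\C(\eps),x_\eps)$.
\end{enumerate}
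\end{proposition}
\begin{proof}
\emph{Step 1: iterated homology.}
Put $N_0=L$ and $N_k=H(N_{k-1},e_k)$.
Define $N'_r$ in the same way using $f_r,\dots,f_1$, in this order.
By Theorem~\ref{thm:pure}, all these modules are pure.

The indices $i_1,j_1$ can be made adjacent by interchanging even indices $i\ge i_1$ with odd indices $j\le j_1$, where $(i,j)\ne(i_1,j_1)$.
Each interchange involves unequal entries.
For the resulting shuffle, the highest weight vector of $L$ is killed by $e_1$ and $f_1$, and it spans the space of maximal height.
So it survives in $N_1$ and generates a simple summand.
By (E1) and (E2), the entries of this summand for the usual order are those of $\lambda$ with the first pair deleted.
Repeating the argument shows that $N_r$ has a typical simple summand.
Thus $N_r^+\ne0$.

By Lemma~\ref{lem:core}, every highest weight $\mu$ of a summand of $N_r$ or $N'_r$ satisfies $w_\mu=w_\lambda$.
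There are finitely many such weights, and all are typical.
Let $\lambda'$ be maximal among the $\h'$-weights of $N_r^+\oplus(N'_r)^+$, for the order defined by $\uu$.
The vectors of weight $\lambda'$ in these spaces are highest weight vectors.
By purity, they all have the same parity.

\emph{Step 2: comparison with the total differential.}
Because $i_1>\dots>i_r$, there is a real linear function $\phi$ on the root lattice which is nonnegative on the positive even roots and satisfies $\phi(\beta_k)=m_k$.
Regard $\phi$ as a grading of $L$, with the highest weight in degree zero.
It is bounded above on $L$, hence on every $N_k$.
Say that an operator has \emph{order at least $c$} if it is divisible by $\eps^c$ and raises $\phi$ by at least $c$.

Fix an $\h'$-weight $\nu$, and put $C_k=(N_k^{\ttt})^+_\nu$ and $x_k=e_k+f_k$.
Use Theorem~\ref{thm:pure}(ii), applied to summands homogeneous for $\h$, to identify $N_k$ with the homology of $x_k$ on $N_{k-1}^{h_k}$.
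By part (iii) of that theorem, $N_k$ inherits a form for which it is an orthogonal sum of nondegenerate simple modules.

Choose a homogeneous contraction of $(C_{k-1},e_k)$ onto $C_k$, and perturb it by $f_k$.
The new differential on $C_k$ is zero, because the spectral sequence in Theorem~\ref{thm:pure}(ii) degenerates.
After a unitriangular change of basis, we get a contraction $(\iota,\pi,\eta)$ of $(C_{k-1},x_k)$ onto $C_k$ which induces the chosen identification.
Here $\iota$ and $\pi$ do not lower $\phi$, the map $\eta$ raises it by at least $-m_k$, and $\iota$ is an isometry.
Also $\pi x_l\iota=x_l$ for $l>k$.

We claim that $(Y_\nu[\eps^{\pm1}],x_\eps)$ contracts onto $C_k[\eps^{\pm1}]$ with differential
\begin{equation}\label{eq:stage}
\sum_{l>k}\eps^{m_l}x_l+y_k,\qquad y_k\text{ of order at least }0,
\end{equation}
and that the inclusion is regular at $\eps=0$ and is an isometry modulo $\eps$.
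This is clear for $k=0$.
For the step from $k-1$ to $k$, use the homotopy $\eps^{-m_k}\eta$, of order at least $-m_k$.
The perturbation $\theta=\sum_{l>k}\eps^{m_l}x_l+y_{k-1}$ has order at least $m_k/2$.
So $\eps^{-m_k}\eta\theta$ has positive order and is locally nilpotent.
Every term of the new differential containing $\theta$ at least twice has order at least zero.
The perturbation lemma proves the claim.

The same argument with $e_k$ in place of $x_k$ shows that $H(Y_\nu,e)$ is the homology of an odd differential on $(N_r^+)_\nu$.
For $f$, process the pairs in reverse order and take $\phi(\beta_k)=2^{k-1}$.
This shows that $H(Y_\nu,f)$ is the homology of an odd differential on $(N'_r)^+_\nu$.
Part (i) follows, and both differentials vanish when $\nu=\lambda'$.

\emph{Step 3: the form.}
Since $Y$ has finitely many levels, we may perturb $e$ by $f$, or $f$ by $e$.
By (i),
\[
H(Y_{\lambda'},e)\cong H(Y_{\lambda'},e+f)\cong H(Y_{\lambda'},f).
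\]
Hence $(N_r^+)_{\lambda'}\ne0$, and the form on this space is nonzero.
For $\nu=\lambda'$ and $k=r$, the differential \eqref{eq:stage} vanishes by parity.
The inclusion therefore produces $x_\eps$-cycles whose pairing is nonzero modulo $\eps$.
This proves (ii).
\end{proof}

\section{Cycles and reduction modulo $p$}\label{s:cycles}
We keep the notation of Section~\ref{ss:several}.
Let $u_1,\dots,u_r,s$ be indeterminates, and put $x_u=e+\sum_ku_kf_k$.
Write $\Omega=\sum s_jE_{ij}E_{ji}$ for the Casimir element of $\g$, and $\Omega'$ for that of $\g'$.

\subsection{A deformation of the odd operator}
\begin{lemma}\label{lem:Q}
There is an odd element $Q\in U(\g_{\mathbb Q})[u,s]$ which supercommutes with $\g'$ and $\ttt$ and satisfies
\[
Q|_{s=0}=x_u,\qquad Q^2=\sum_ku_kh_k+s(\Omega-\Omega').
\]
Its component $Q_j$ of degree $j$ in $(u,s)$ has level $1-2j$.
\end{lemma}
\begin{proof}
Let $\mathcal A$ be the supercentralizer of $\g'+\ttt$ in $U(\g_{\mathbb Q})$, with differential $[e,-]$.
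Write $V=V'\oplus W$, where $W$ is spanned by the indices in the chosen pairs.
The operator $f$ is a contracting homotopy for $e$ on $W$.
Hence $\g=\g'\oplus\mathfrak m$, where $\mathfrak m$ is contractible compatibly with $\g'+\ttt$.
In characteristic zero, all positive symmetric powers of $\mathfrak m$ are contractible in the same way.
By symmetrization, the homology of $\mathcal A$ is the centre of $U(\g')$, and so is concentrated in level zero.

The element $\Omega-\Omega'$ is a cycle in the image of $S^2(\mathfrak m)$.
It therefore equals $[e,b]$ for some $b\in\mathcal A$ of level $-1$.
Put $Q_0=e$ and $Q_1=\sum_ku_kf_k+sb$.
For $j\ge2$, we must solve
\[
[e,Q_j]=-\sum_{0<i<j}Q_iQ_{j-i}.
\]
Since $[e,Q_1]$ is central in $\mathcal A[u,s]$, the right side is a cycle by induction.
It has negative level and is divisible by $s$.
So there is a solution divisible by $s$.
The process stops because $U(\g)$ has finitely many levels.
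\end{proof}

Only finitely many choices of pairs are possible.
We fix $Q$ for each of them and discard the primes dividing the denominators.
The reduction of $Q$ then commutes with the even group $K$ of $\g'$.

\subsection{Kostant's complex}
On vectors killed by $\g'_1$, the element $\Omega'$ acts as a central element $\Omega^+\in U(\kk)$.
Let $q(\nu)$ be its eigenvalue for highest weight $\nu$, and put $z=\Omega^+-q(\lambda')$.
Then $Q^2=-sz$ on $Y$.

For a $\kk$-module $N$, let $d$ be the Chevalley--Eilenberg differential on $\bigwedge\uu^*\otimes N$.
Kostant's formula \cite{Kos} gives a natural operator $\partial$ of degree $-1$ with
\begin{equation}\label{eq:Kostant}
\partial^2=0,\qquad d\partial+\partial d=\Omega^+-q(\mathbf h).
\end{equation}
Here $\Omega^+$ acts on $N$, and $q(\mathbf h)$ is evaluated on the total action of $\h'$.
These identities hold over $\mathbb Z[1/2]$.
With the usual sign rule, we obtain a square-zero operator
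\[
\mathsf D:=d+s\partial+Q\quad\text{on}\quad\K[u,s],\qquad\K:=\Bigl(\bigwedge\uu^*\otimes Y\Bigr)_{\lambda'} .
\]
Let $\K^t\subseteq\bigwedge\uu\otimes Y$ be the corresponding weight space, paired with $\K$ by the contravariant form.
The transpose of $\mathsf D$ acts on $\K^t[u,s]$ as $\mathsf D^t=d^t+s\partial^t+\tau(Q)$.

\begin{proposition}\label{prop:cycles}
There are $c\in\K[u,s]$ and $c'\in\K^t[u,s]$ such that
\begin{equation}\label{eq:cycles}
\mathsf Dc=0,\qquad\mathsf D^tc'=0,\qquad\langle c,c'\rangle|_{s=0}\ne0.
\end{equation}
\end{proposition}
\begin{proof}
Grade $\K$ by the sum of level and exterior degree.
This grading is bounded.
Modulo $(u,s)$, the differential is $d+e$, of degree one.
By Proposition~\ref{prop:several}(i), its homology is $H(Y_{\lambda'},e)$, which is concentrated in one parity.
The remaining terms of $\mathsf D$ lower the degree.
So the perturbation lemma contracts $\K[u,s]$ onto $H(Y_{\lambda'},e)[u,s]$, with zero differential.
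In particular, the polynomial cycles span the homology after any specialization of $u$ and $s$.
The same holds for $\K^t$, with $f$ in place of $e$.

Specialize to $s=0$ and $u_k=\eps^{2m_k}$.
The spaces $Y_{\lambda'+\gamma}$ in Proposition~\ref{prop:several}(i) are acyclic for $x_u$ and $\tau(x_u)$, again by perturbation.
Hence the pairing on homology is the pairing of $H(Y_{\lambda'},x_u)$ with $H(Y_{\lambda'},\tau(x_u))$.
Let $g$ rescale the weight spaces so that $ge_kg^{-1}=\eps^{-m_k}e_k$ for all $k$.
Then $g$ is self-adjoint, $x_u=gx_\eps g^{-1}$ and $\tau(x_u)=g^{-1}x_\eps g$.
The pairing is therefore nonzero by Proposition~\ref{prop:several}(ii).
\end{proof}

\subsection{Specialization}
We return to the field $\Bbbk$.
By the Steinberg tensor product theorem \cite{Kuj2}, the restriction of a simple $\G$-module to $\G_1$ is a sum of copies of one simple module $L(\lambda)$ with $\lambda$ restricted.
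The entries modulo $p$ are unchanged.
We may thus assume that $L=L(\lambda)$ is simple over $\G_1$.
It is then the quotient of the Verma module for $U(\g)$ by the radical of its contravariant form.
The pairs, $Y$, $\K$ and $\K^t$ are defined over $\Bbbk$ as before, with $\h'$-weights read modulo $p$.

\begin{proposition}\label{prop:modp}
There is $p_0=p_0(m,n)>m+n$ with the following property.
If $p>p_0$, then for every restricted $\lambda$ there are an $\mathbb F_p$-valued weight $\lambda'$ of $\g'$ and elements $c,c'$ over $\Bbbk$ satisfying \eqref{eq:cycles}.
Moreover, $w_{\lambda'}=w_\lambda$, and $q(\lambda')$ is the eigenvalue of $\Omega$ on $L(\lambda)$.
\end{proposition}
\begin{proof}
Fix a complex weight $\mu$, and take $\mu',c,c'$ from Propositions~\ref{prop:several} and~\ref{prop:cycles}.
The coefficients of $c$ and $c'$ involve finitely many weight vectors.
Lift them to the Verma module of highest weight $\mu$.
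A vector of the Verma module vanishes in the simple quotient exactly when it is orthogonal to the finitely many PBW basis vectors of the relevant weights.
Membership in $Y$ says that a vector is killed by $\ttt$ and by a polynomial in $\Theta$ with nonzero constant term.
Thus all the required conditions are finitely many polynomial equations and inequations over $\mathbb Z$.

Choose a finitely generated subring $A_\mu\subset\C$ containing all these data and the coefficients of $Q$ and $\partial$.
Invert in it the constant terms just mentioned, a nonzero coefficient of $\langle c,c'\rangle|_{s=0}$, and all nonzero differences of entries of $\mu$.
The difference between $\mu'$ and the restriction of $\mu$ to $\h'$ is integral.
So any homomorphism $A_\mu\to\Bbbk$ which sends $\mu$ to $\lambda$ modulo $p$ gives the assertion for $\lambda$.

By Chevalley's theorem, the image of $\operatorname{Spec}A_\mu$ in the affine space of weights $\mathbb A^{m+n}_{\mathbb Z}$ is constructible.
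As $\mu$ varies, these images cover $\mathbb A^{m+n}_{\mathbb Q}$.
By compactness in the constructible topology, finitely many of them cover it.
The complement of their union is constructible and has empty generic fibre, so it lies over finitely many primes.
Every $\mathbb F_p$-point in the union lifts to a $\Bbbk$-point of one of the rings $A_\mu$.
\end{proof}

\section{The lower bound}\label{s:lower}
Let $p>p_0$, and take the data of Proposition~\ref{prop:modp}.
Fix $u\in\Bbbk^r$ at which $\langle c,c'\rangle|_{s=0}$ is nonzero.
By \eqref{eq:cycles},
\begin{equation}\label{eq:nonzero}
H(\K,\mathsf D)\ne0\quad\text{for $s=0$, and for all but finitely many $s\in\Bbbk$.}
\end{equation}
Put $\alpha_u=-\sum_ku_k^{1/p}h_k$, so that $\alpha_u^p+x_u^2=0$.
The set
\[
\V_u:=\{a\in\kk\text{ nilpotent}\mid(\alpha_u+a,x_u)\in\V(L)\}
\]
is closed and $K$-stable.

\subsection{The even directions}
\begin{proposition}\label{prop:even}
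The set $\V_u$ contains $0$, and
\[
\dim\V_u\ge(m-r)^2+(n-r)^2-\sum_tw_\lambda(t)^2 .
\]
\end{proposition}
\begin{proof}
The space $Y$ is a direct summand of $L$ for $\kk$, $\alpha_u$ and $x_u$, and $\alpha_u$ acts on it as zero.
So $a\in\V_u$ whenever the operator \eqref{eq:D} for $(a,x_u)$ has nonzero homology on $Y\oplus Y$.
Filtering $\K$ by exterior degree, we see from \eqref{eq:nonzero} at $s=0$ that $H(Y,x_u)\ne0$.
Hence $0\in\V_u$.

Let $\zeta\in\h'$ be the differential of $q$ at $\lambda'$.
It is defined over $\mathbb F_p$.
A root of $\kk$ vanishes on $\zeta$ exactly when the corresponding entries of $\lambda'$ agree.
Let $N$ be the number of roots of $\uu$ which do not vanish on $\zeta$.
Since $\lambda'$ is typical and $w_{\lambda'}=w_\lambda$, the asserted bound is $2N$.
A nilpotent orbit meets $\uu$ in half its dimension.
So it suffices to prove $\dim(\V_u\cap\uu)\ge N$, and we may assume $N>0$.

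Put $U=U(\kk)$ and $\mathfrak b=\h'\oplus\uu$, and let $M$ be the Verma module for $U$ of highest weight $\lambda'$.
The map $\xi(b)=b^p-b^{[p]}$ from $\kk$ to the centre of $U$ is additive and $p$-semilinear.
For $a\in\uu$ and $t\in\Bbbk$, define the central element
\[
\Phi_{a,t}:=\xi(a+t\zeta)+t^pz .
\]
It kills $M$.
With $s=t^p$, we have $Q^2=-\Phi_{a,t}$ on $Y$.

We recall a standard construction \cite{Eis,Orl}.
Let $\Phi\ne0$ be central in $U$, and let $M'$ be a finitely generated module killed by $\Phi$.
The differential of a finite projective resolution $P$ of $M'$ extends, by higher homotopies, to an odd operator $\delta$ with $\delta^2=\Phi$.
The matrix factorization $(P,\delta)$ is unique up to homotopy, and short exact sequences give exact triangles.
The proofs use only the centrality of $\Phi$ and the vanishing of negative $\Ext$ groups, so they apply to $U$.
For $\Phi=\Phi_{a,t}$, the operators $\delta$ and $Q$ define a square-zero operator on the finite-dimensional space $\Hom_U(P,Y)$.
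Write $\mathcal H_{a,t}(M')$ for its homology.

For $M'=M$, the higher homotopies can be chosen over the polynomial ring in $(a,t)$.
Consequently,
\[
Z:=\{(a,t)\in\uu\times\Bbbk\mid\mathcal H_{a,t}(M)\ne0\}
\]
is closed, where at the origin we use the specialization of this family.

\emph{Step 1: $(0,t)\in Z$ for all but finitely many $t$.}
The polynomial function $g=q-q(\lambda')+\zeta^p-\zeta$ on $\h'^*$ vanishes to second order at $\lambda'$.
Write $g=\sum_il_ig_i$, where the $l_i$ are affine coordinates centred at $\lambda'$ and $g_i(\lambda')=0$.
Take for $P$ the Koszul resolution of $M$.
For any $U$-module $R$,
\[
\Hom_U(P,R)=\bigwedge\h'^*\otimes\bigwedge\uu^*\otimes R .
\]
Let $\theta_i$ and $\theta_i^*$ be exterior multiplication and contraction on the first factor.
The natural operator
\[
d+\sum_il_i(\mathbf h)\theta_i+s\partial+s\sum_ig_i(\mathbf h)\theta_i^*
\]
extends the differential of this complex.
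By \eqref{eq:Kostant}, its square is $s(z+\xi(\zeta))=\Phi_{0,t}$.
We may therefore use it as $\delta$.
For $R=Y$, the $\lambda'$-eigenspace of $\h'$ on $\bigwedge\uu^*\otimes Y$ gives a direct summand isomorphic to $\bigwedge\h'^*\otimes(\K,\mathsf D)$.
Now apply \eqref{eq:nonzero}.

\emph{Step 2: passage to $t=0$.}
Let $B\subseteq K$ be the Borel subgroup with Lie algebra $\mathfrak b$.
Conjugation by $b\in B$ fixes $z$ and the isomorphism class of $M$, and $b$ acts on $Y$ commuting with $Q$.
By Step 1, $Z$ contains
\[
\bigl(t(\operatorname{Ad}(b)\zeta-\zeta),\,t\bigr)
\]
for all $b\in B$ and all but finitely many $t$.
The closure of these points is irreducible of dimension $N+1$ and contains the origin.
Thus $Z\cap\{t=0\}$ has dimension at least $N$.

\emph{Step 3: if $(a,0)\in Z$ and $a\ne0$, then $a\in\V_u$.}
Here $\Phi_{a,0}=a^p$.
The relative Koszul complex for $\Bbbk a\subset\mathfrak b$ is a finite resolution of $M$ by the modules
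\[
U\otimes_{\Bbbk[a]}\Bigl(\bigwedge\nolimits^j(\mathfrak b/\Bbbk a)\otimes\lambda'\Bigr).
\]
These are killed by $a^p$ and are iterated extensions of $U/Ua$.
Hence $\mathcal H_{a,0}(M)\ne0$ implies $\mathcal H_{a,0}(U/Ua)\ne0$.
The matrix factorization of $U/Ua$ is $(a,a^{p-1})$.
So the last group is the homology of \eqref{eq:D} for $(a,x_u)$ on $Y\oplus Y$, and $a\in\V_u$.
\end{proof}

\subsection{Proof of the main theorems}
\begin{theorem}\label{thm:lower}
Let $p>p_0$, and let $\lambda$ be dominant.
\begin{enumerate}
\item[(i)] We have $\cx L(\lambda)=\dim\V(L(\lambda))=d(\lambda)$.
\item[(ii)] For homological $x$, we have $\DS_xL(\lambda)\ne0$ if and only if $\rk x\le r(\lambda)$.
\end{enumerate}
\end{theorem}
\begin{proof}
We may assume that $\lambda$ is restricted.

(i) If the $u_k$ are distinct and nonzero, the stabilizer of $x_u$ in $\Gev$ is $\mathbb G_m^r\times K$.
Moreover, the orbit of $x_u$ determines $u$ up to permutation.
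As $u$ runs over a dense open set, these orbits therefore fill a set of dimension
\[
m^2+n^2-(m-r)^2-(n-r)^2 .
\]
Proposition~\ref{prop:even} bounds from below the dimension of the fibre of $\V(L)\to\g_{\bar1}$ over each such point.
Adding the two numbers gives $\dim\V(L)\ge d(\lambda)$.
Lemma~\ref{lem:rank} and Theorem~\ref{thm:upper} give $\dim\V(L)\le\cx L\le d(\lambda)$.

(ii) Suppose that $\DS_xL\ne0$, and put $k=\rk x$.
By Lemma~\ref{lem:core}, some weight $\mu$ of $\mathfrak{gl}(m-k|n-k)$ has $w_\mu=w_\lambda$.
So $m-k\ge\sum_t\max(w_\lambda(t),0)=m-r$, and $k\le r$.

Conversely, every homological element of rank at most $r$ is conjugate to one of the form
\[
x=\sum_{k\le r}(\xi_k^pe_k+\eta_k^pf_k).
\]
Put $\alpha=-\sum_k\xi_k\eta_kh_k$.
The condition $(\alpha,x)\in\V(L)$ is closed in $(\xi,\eta)$.
It holds on a dense set, by conjugation under the torus and the fact that $0\in\V_u$ for generic $u$.
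Hence it always holds.
The element $\alpha$ is semisimple, and \eqref{eq:D} is exact on its nonzero eigenspaces.
On its kernel, which is the kernel of $x^2$, the operator \eqref{eq:D} is $x\oplus(-x)$.
Therefore $\DS_xL\ne0$.
\end{proof}

Together with \eqref{eq:d}, this proves Main Theorems A and B.
In particular, for $p>p_0$, the complexity of a simple module depends only on its central character.
It is also even, so no nonprojective simple $\G_1$-module is periodic.

\begin{example}
Let $p>p_0$.
For $\mathbf{GL}(2|1)$, every atypical simple module has complexity $4$.
A typical one has complexity $0$ if its two even entries agree modulo $p$, and complexity $2$ otherwise.
For $\mathbf{GL}(n|n)$, every simple module of atypicality $n$ has complexity $2n^2$, the same as the trivial module.
\end{example}

\end{document}
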